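\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Bru}{\mathrm{Bru}}
\newcommand{\Cub}{\mathrm{Cub}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{An elementary proof of the classification \\ of Brumer's quintic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kida, Rikuna, and Sato which classifies the splitting fields of Brumer's quintic polynomials by a weak Mordell-Weil group.
Kummer theory is replaced by a sum of conjugate points and the fact that $25$ does not divide $5!$.
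The same proof applies to cubic polynomials.
\end{abstract}

\section{Introduction}

The two-parameter family
\[
\Bru(a,b;X):=X^5+(a-3)X^4-(a-b-3)X^3+(a^2-a-2b-1)X^2+bX+a
\]
is known as Brumer's quintic.
It is generic for the dihedral group of order $10$ (see \cite[Theorem 2.3.5]{JLY}), but a given dihedral field arises from many pairs $(a,b)$, and one would like to know from which.
Hoshi and Rikuna found a rational substitution for $b$ that preserves the splitting field, and observed that it is the duplication map of an elliptic curve (see the account in \cite{KRS}).
For $a=1$ the following was also known.

\begin{theorem}[Kida, Renault, and Yokoyama {\cite[Theorem 7.1]{KRY}}]
As $(\beta,u)$ runs over the rational solutions of $47u^2=4\beta^3+28\beta^2+24\beta+47$, infinitely many of the polynomials $\Bru(1,\beta;X)$ are irreducible, and all the irreducible ones have the splitting field of $\Bru(1,0;X)$.
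\end{theorem}

Kida, Rikuna, and Sato \cite{KRS} explained both results by one theorem, Theorem~\ref{theorem:main} below, which describes the splitting fields through the cokernel of an isogeny of degree $5$.
Their proof passes to the field $k=\bbQ(\sqrt d)$, with $d$ as in Section~\ref{section:curves}, over which the kernel of the isogeny becomes rational.
It applies Galois cohomology to a second pair of curves over $k$, and returns to $\bbQ$ by decomposing two Mordell-Weil groups under $\Gal(k/\bbQ)$.
The theorem is then read off from the resulting injection into a group of characters.
Hoshi and Koshiba \cite{HK} obtained an analogue for Lecacheux's quintic by reduction to this injection.
We know of no other published proof.

In this paper we prove Theorem~\ref{theorem:main} without the field $k$, the decomposition, or cohomology.
The roots of the polynomial correspond to the five points of a fibre of the isogeny, and we let the Galois group permute these points.
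Irreducibility follows by adding up the conjugates of one of them.
If two fibres generate the same field, a $5$-cycle fixes a suitable linear combination of their points, and we add up conjugates once more.
The argument is the same whether or not $k=\bbQ$.

The ingredients have earlier sources.
The link between Brumer's polynomial and an isogeny is due to Lecacheux \cite{Lecacheux}; it appears also in \cite{LPS} and \cite{KRS}, and we rederive it by hand from V\'elu's formula \cite{Velu}.
Summing conjugates, and passing to the fixed field of a Sylow subgroup, are the elementary form of the usual restriction-corestriction argument \cite[Chapter I, \S 2.4]{Serre}.
Reynolds \cite{Reynolds} uses a sum of conjugate preimages in his study of division by $3$, and his Lemma 2.1 contains the observation behind the injectivity in our Lemma~\ref{lemma:roots}.
Our contribution is to show that these devices suffice for the whole classification.

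\section{The elliptic curves attached to Brumer's polynomial}\label{section:curves}

We keep the notation of \cite{KRS}. Put
\[
d(a,b):=-4b^3+(a^2-30a+1)b^2+2a(3a+1)(4a-7)b-a(4a^4-4a^3-40a^2+91a-4).
\]
Fix $a,b\in\bbQ$ and write $d:=d(a,b)$.
We assume $ad\neq0$, which is the condition for the following curves to be nonsingular:
\[
\begin{aligned}
E:\ y^2&=x^3+d(a^2-30a+1)x^2-8d^2a(3a+1)(4a-7)x\\
&\qquad-16d^3a(4a^4-4a^3-40a^2+91a-4),\\
E^\ast:\ y^2&=x^3+d(a^2-30a+1)x^2-8d^2(26a^4-310a^3+327a^2+315a+26)x\\
&\qquad+16d^3(68a^6-1120a^5+3804a^4+1760a^3+6929a^2+1380a+68).
\end{aligned}
\]
They are called $E_{a,b}$ and $E^\ast_{a,b}$ in \cite{KRS}.
Let $\phi:E\to E^\ast$ be an isogeny of degree $5$ defined over $\bbQ$, and $\phi^\ast$ its dual.
We shall see that $\phi$ exists and is unique up to sign.
For $P\in E(\bbQ)$ with $P\neq O$, set
\[
\Bru(P;X):=\Bru\Bigl(a,\frac{x(P)}{-4d};X\Bigr).
\]
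The point $P_0:=(-4db,4d^2)$ gives back $\Bru(a,b;X)$.
For the origin we take $\Bru(O;X):=X(X-1)^2$, the coefficient of $b$ in Brumer's polynomial.

\begin{theorem}[Kida, Rikuna, and Sato \cite{KRS}]\label{theorem:main}
Let $H:=\phi^\ast(E^\ast(\bbQ))$.
\begin{enumerate}
\item For $P\in E(\bbQ)$, the polynomial $\Bru(P;X)$ is reducible over $\bbQ$ if and only if $P\in H$.
\item The rule $\langle P+H\rangle\mapsto\Spl_\bbQ(\Bru(P;X))$ is a well-defined bijection from the set of subgroups of order $5$ of $E(\bbQ)/H$ onto
\[
\{\Spl_\bbQ(\Bru(P;X))\mid P\in E(\bbQ)\setminus H\},
\]
and both sets are finite.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

We first make $\phi^\ast$ explicit. Put $c:=a^2-6a+1$ and
\[
\begin{aligned}
F(t)&:=4t^3+ct^2+2a(a-1)t+a^2,\\
r(t)&:=t+\frac{a(a-1)}{t}+\frac{a^2}{t^2}+\frac{a^2(a+1)}{t-a}+\frac{a^4}{(t-a)^2}.
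\end{aligned}
\]
The substitutions $(x,y)=(-4d\beta,4d^2u)$ on $E$ and $(x,y)=(100dt+8d(a^2-5a+1),500d^2s)$ on $E^\ast$ are defined over $\bbQ$ and turn the two equations into
\[
E:\ du^2=d(a,\beta),\qquad E^\ast:\ ds^2=F(t).
\]
We use these coordinates from now on, so that $\Bru(P;X)=\Bru(a,\beta(P);X)$ for $P\neq O$.

\begin{lemma}\label{lemma:identities}
The following identities hold:
\begin{align}
\Bru(a,\beta;X)&=X(X-1)^2\bigl(\beta+2a+r(a/X)\bigr),\label{equation:bru}\\
F(t)\,r'(t)^2&=d\bigl(a,-2a-r(t)\bigr).\label{equation:isogeny}
\end{align}
\end{lemma}

\begin{proof}
The right side of \eqref{equation:bru} is
\[
(X-1)^2\bigl(X^3+(a-1)X^2+(\beta+2a)X+a\bigr)-aX^3+a(a+1)X^2,
\]
which expands to the left side.

Identity \eqref{equation:isogeny} can also be checked by expansion, but V\'elu's formula \cite{Velu} is quicker.
It says the following.
Let $S$ be the set of $t$-coordinates of the nonzero points in a subgroup of odd order of an elliptic curve $s^2=F(t)=4t^3+ct^2+\cdots$, and put
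\[
\rho:=t+\sum_{e\in S}\Bigl(\frac{F'(e)}{2(t-e)}+\frac{F(e)}{(t-e)^2}\Bigr)=t+\frac vt+\frac w{t^2}+\cdots.
\]
Then
\begin{equation}\label{equation:velu}
F(t)\,\rho'(t)^2=F(\rho)-20v\rho-4(cv+7w).
\end{equation}
Our cubic satisfies
\[
F(t)=4t^2(t-a)+\bigl((a-1)t+a\bigr)^2=4t(t-a)^2+\bigl((a+1)t-a\bigr)^2.
\]
So on $s^2=F(t)$ the tangent at $A=(0,a)$ meets the curve again at $B=(a,a^2)$, and the tangent at $B$ meets it again at $-A$.
Thus $B=-2A$ and $A=2B$, whence $A$ has order $5$ and we may take $S=\{0,a\}$.
This gives $\rho=r$, $v=a^3+2a^2-a$ and $w=2a^4+a^3+a^2$.
The right side of \eqref{equation:velu} becomes
\[
4r^3+cr^2-2a(10a^2+19a-9)r-a(4a^4+40a^3-20a^2+59a-4),
\]
which is $d(a,-2a-r)$.
\end{proof}

Since $r$ has degree $5$ and a pole at infinity, \eqref{equation:isogeny} shows that
\[
\psi:\ E^\ast\longrightarrow E,\qquad (t,s)\longmapsto\bigl(-2a-r(t),\ s\,r'(t)\bigr)
\]
is an isogeny of degree $5$ over $\bbQ$.
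In particular $\phi$ exists.
Every endomorphism of $E$ defined over $\bbQ$ is multiplication by an integer, so $\psi\circ\phi=[\pm5]$ and $\psi=\pm\phi^\ast$.
The sign does not affect $H$, and we may assume $\phi^\ast=\psi$.

For $P\in E(\bbQ)$, let $T_P\subset E^\ast(\Qbar)$ be the fibre of $\phi^\ast$ over $P$.
It is a coset of $\ker\phi^\ast$, so it has five points, and $\Gal(\Qbar/\bbQ)$ permutes them.

\begin{lemma}\label{lemma:roots}
If $P\neq O$, then $Q\mapsto a/t(Q)$ is a Galois-equivariant map from $T_P$ onto the set of roots of $\Bru(P;X)$.
It is bijective if $2P\neq O$.
\end{lemma}

\begin{proof}
The polynomial takes the nonzero values $a$ and $a^2$ at $X=0$ and $X=1$.
By \eqref{equation:bru}, its roots are therefore the numbers $a/t$ with $-2a-r(t)=\beta(P)$.
These $t$ are the $t$-coordinates of the points of $T_P\cup T_{-P}$, and hence of $T_P$, because $T_{-P}=-T_P$.
Two distinct points of $T_P$ with the same $t$-coordinate are opposite, which forces $P=-P$.
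\end{proof}

We have $5P=\phi^\ast(\phi(P))\in H$ for every $P\in E(\bbQ)$.
Hence $E(\bbQ)/H$ is killed by $5$, and it is finite by the weak Mordell-Weil theorem \cite[Chapter VIII, \S1]{Silverman}.
Note that $P\notin H$ implies $2P\notin H$, and so $2P\neq O$.

\begin{lemma}\label{lemma:trace}
Let $P\in E(\bbQ)$.
If $T_P$ has a point over a number field $M$ of degree prime to $5$, then $P\in H$.
\end{lemma}

\begin{proof}
The sum of the images of this point under all embeddings $M\to\Qbar$ is a rational point of $E^\ast$, and $\phi^\ast$ sends it to $[M:\bbQ]P$.
So $H$ contains both $[M:\bbQ]P$ and $5P$.
\end{proof}

\begin{proof}[Proof of the first assertion]
The case $P=O$ is trivial.
If $O\neq P\in H$, then $T_P$ has a rational point, and $\Bru(P;X)$ has a rational root by Lemma~\ref{lemma:roots}.
If $P\notin H$, then by Lemma~\ref{lemma:trace} no point of $T_P$ has degree less than $5$.
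So the Galois group is transitive on $T_P$, and by Lemma~\ref{lemma:roots} it is transitive on the five distinct roots of $\Bru(P;X)$.
\end{proof}

\begin{proof}[Proof of the second assertion]
Let $P,P'\in E(\bbQ)\setminus H$.
By Lemma~\ref{lemma:roots}, the splitting fields of $\Bru(P;X)$ and $\Bru(P';X)$ are $K:=\bbQ(T_P)$ and $K':=\bbQ(T_{P'})$.
We must show that $K=K'$ if and only if $P$ and $P'$ generate the same subgroup modulo $H$.
Choose $Q\in T_P$ and $Q'\in T_{P'}$.

Suppose that the subgroups coincide, and write $P'=nP+\phi^\ast(R)$ with $n\in\mathbb Z$ and $R\in E^\ast(\bbQ)$.
The points of $\ker\phi^\ast=T_P-Q$ are defined over $K$, and hence so are those of $T_{P'}=nQ+R+\ker\phi^\ast$.
Thus $K'\subset K$, and $K=K'$ by symmetry.

Suppose that $K=K'$.
The group $\Gal(K/\bbQ)$ acts faithfully and transitively on the five points of $T_P$.
It therefore contains a $5$-cycle $\sigma$, and the fixed field $M$ of $\sigma$ has degree dividing $5!/5=24$.
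The point $\sigma Q-Q$ is nonzero, so it generates $\ker\phi^\ast$, and
\[
\sigma Q'-Q'=n(\sigma Q-Q)
\]
for some integer $n$.
This says that $\sigma$ fixes $Q'-nQ$, which is then a point of $T_{P'-nP}$ defined over $M$.
Lemma~\ref{lemma:trace} gives $P'-nP\in H$.
As $P'\notin H$, the two subgroups of order $5$ coincide.
\end{proof}

This proves Theorem~\ref{theorem:main}.
We also recover the corollary drawn from it in \cite{KRS}.

\begin{corollary}
When $E(\bbQ)$ is infinite, the splitting field of $\Bru(a,b;X)$ is that of $\Bru(a,\beta;X)$ for infinitely many $\beta\in\bbQ$.
\end{corollary}

\begin{proof}
The group $H\supset5E(\bbQ)$ is infinite, and $2P_0\neq O$ because $y(P_0)\neq0$.
For $P\in P_0+H$ the fibre $T_P$ is a translate of $T_{P_0}$ by a rational point, so $\bbQ(T_P)=\bbQ(T_{P_0})$.
Lemma~\ref{lemma:roots} identifies this with the splitting field of $\Bru(P;X)$ for all but at most four such $P$.
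Each value of $\beta$ comes from at most two points.
\end{proof}

\begin{remark}
For completeness we recall the proof of \eqref{equation:velu}.
If $R$ is a point with $t(R)=e$, the addition law shows that the term of $\rho$ indexed by $e$ equals $t(Q+R)+t(Q-R)-2e$ at the point $Q$.
Hence $\rho$ is invariant under translation by the subgroup.
So is $s\rho'$, since the derivation $s\,\partial/\partial t$ commutes with translations.
The difference of the two sides of \eqref{equation:velu} is thus an invariant function with no pole outside the subgroup.
The expansions
\[
\begin{aligned}
F(t)\rho'(t)^2&=F(t)-8vt-2cv-16w+O(1/t),\\
F(\rho)&=F(t)+12vt+2cv+12w+O(1/t)
\end{aligned}
\]
show that it vanishes at the origin.
It then has no poles at all, and is zero.
\end{remark}

\section{Examples (quintic case)}

\begin{example}
Take $a=1$ and $b=0$, so that $d=-47$ and $E^\ast$ is $-47s^2=4t^3-4t^2+1$.
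The rational point $(t,s)=(-2,1)$ maps to a point of $H$ with $\beta=11/36$.
Accordingly $\Bru(1,11/36;X)$ has the root $a/t=-1/2$.
On the other hand, $\Bru(1,0;X)=X^5-2X^4+2X^3-X^2+1$ does not vanish at $\pm1$, so it has no rational root.
By Lemma~\ref{lemma:roots} we have $P_0\notin H$, and the polynomial is irreducible.
\end{example}

\begin{example}
The proof also says how roots correspond.
For $P\notin H$, doubling maps $T_P$ to $T_{2P}$.
By the duplication formula on $E^\ast$, if $\theta$ is a root of $\Bru(P;X)$, then
\[
\frac{\theta\bigl(\theta^3+2(a-1)\theta^2+(a^2-6a+1)\theta+4a\bigr)}{\theta^4-2\theta^3-(a-1)\theta^2+a}
\]
is a root of $\Bru(2P;X)$.
This realizes the substitution of Hoshi and Rikuna on the roots.
In the previous example it carries the roots of $\Bru(1,0;X)$ to those of $\Bru(1,-293/47;X)$.
\end{example}

\section{The cubic case}

Let $\Cub(a,b;X):=X^3+bX+a$ and $d:=-(4b^3+27a^2)$, with $a,b\in\bbQ$ and $ad\neq0$.
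The curves attached to this polynomial in \cite{KRS} are
\[
E:\ y^2=x^3-432a^2d^3,\qquad E^\ast:\ y^2=x^3+11664a^2d^3,
\]
and the isogeny $\phi^\ast:E^\ast\to E$ of degree $3$ acts on the first coordinate by $x\mapsto(x^3+46656a^2d^3)/(9x^2)$.
For $O\neq P\in E(\bbQ)$ put $\Cub(P;X):=\Cub(a,-x(P)/(4d);X)$.

\begin{theorem}
Let $H:=\phi^\ast(E^\ast(\bbQ))$.
The polynomial $\Cub(P;X)$ is reducible over $\bbQ$ if and only if $P\in H$.
The splitting fields of the irreducible ones correspond bijectively to the subgroups $\langle P+H\rangle$ of order $3$ in $E(\bbQ)/H$.
\end{theorem}

\begin{proof}
For $Q\in E^\ast(\Qbar)\setminus\ker\phi^\ast$ put $\theta:=36ad/x(Q)$.
Then
\[
\frac{x(\phi^\ast(Q))}{-4d}=-\theta^2-\frac a\theta,
\]
so $\phi^\ast(Q)=\pm P$ if and only if $\theta$ is a root of $\Cub(P;X)$.
Hence Lemma~\ref{lemma:roots} holds with $36ad/x$ in place of $a/t$.
The rest of the proof of Theorem~\ref{theorem:main} applies with $3$ in place of $5$ and $2$ in place of $24$.
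\end{proof}

\begin{remark}
Nothing was assumed about the Galois action on the kernel.
Let $\phi^\ast$ be any isogeny over $\bbQ$ of odd prime degree $p$ between Weierstrass curves, acting by $x\mapsto N(x)/D(x)$ in lowest terms.
Since $p$ does not divide $(p-1)!$, the same argument classifies the polynomials $N(X)-x(P)D(X)$ by the subgroups of order $p$ in the cokernel of $\phi^\ast$ on rational points.
This covers the septic family proposed at the end of \cite{KRS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HK}
A.~Hoshi and M.~Koshiba, \emph{On Lecacheux's family of quintic polynomials}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{97} (2021); arXiv:2003.13458.

\bibitem{JLY}
C.~U.~Jensen, A.~Ledet, and N.~Yui, \emph{Generic Polynomials}, MSRI Publications 45, Cambridge University Press, 2002.

\bibitem{KRY}
M.~Kida, G.~Renault, and K.~Yokoyama, \emph{Quintic polynomials of Hashimoto-Tsunogai, Brumer and Kummer}, Int. J. Number Theory \textbf{5} (2009), 557--571.

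\bibitem{KRS}
M.~Kida, Y.~Rikuna, and A.~Sato, \emph{Classifying Brumer's quintic polynomials by weak Mordell-Weil groups}, Int. J. Number Theory \textbf{6} (2010), 691--704; arXiv:0802.0054.

\bibitem{Lecacheux}
O.~Lecacheux, \emph{Constructions de polyn\^omes g\'en\'eriques \`a groupe de Galois r\'esoluble}, Acta Arith. \textbf{86} (1998), 207--216.

\bibitem{LPS}
F.~Lepr\'evost, M.~Pohst, and A.~Sch\"opp, \emph{Familles de polyn\^omes li\'ees aux courbes modulaires $X_1(l)$ unicursales et points rationnels non-triviaux de courbes elliptiques quotient}, arXiv:math/0301370.

\bibitem{Reynolds}
J.~Reynolds, \emph{On the pre-image of a point under an isogeny}, arXiv:0810.0092.

\bibitem{Serre}
J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{Silverman}
J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem{Velu}
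J.~V\'elu, \emph{Isog\'enies entre courbes elliptiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{273} (1971), 238--241.

\end{thebibliography}

\end{document}
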